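\documentclass[a4paper,10pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sL}{s\mathscr{L}_\infty}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ba}{\mathrm{B}_\alpha}
\newcommand{\Bi}{\mathrm{B}_\iota}
\newcommand{\Oa}{\Omega_\alpha}
\newcommand{\homa}{\hom^\alpha}
\newcommand{\homi}{\hom^\iota}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Convolution algebras, infinity-morphisms, and the exponential law}
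\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert-Nicoud and Wierstra showed that the deformation complexes of $\infty$-morphisms of algebras and of coalgebras act on convolution algebras through strict morphisms of shifted homotopy Lie algebras. We give a short proof of this theorem: under the exponential law, each of their two maps is composition with a single morphism of coalgebras or of algebras. We also deduce their two main homotopical results from one elementary lemma. These say that gauge equivalence agrees with homotopy, and that the two actions commute up to homotopy when the twisting morphism is Koszul. Finally, we show that this last property characterizes Koszul morphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\alpha:\cC\to\cP$ be a twisting morphism from a cooperad to an operad. Linear maps from a $\cC$-coalgebra $C$ to a $\cP$-algebra $A$ can be multiplied: one decomposes in $C$, applies $\alpha$ and the given maps, and composes in $A$. The result is a shifted homotopy Lie algebra, or $\sL$-algebra, known as the \emph{convolution algebra} $\homa(C,A)$. It was constructed in this generality by Wierstra \cite{wie16}. See also Robert-Nicoud \cite{rn17}, and Dolgushev--Hoffnung--Rogers \cite{dhr15} for the case where $\cP$ is the cobar construction of $\cC$.

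\medskip

In \cite{rnw17}, Robert-Nicoud and Wierstra found that $\infty$-morphisms of algebras and of coalgebras both act on $\homa(C,A)$, and that the two actions need not commute. The main theorem of their sequel \cite[Thm.~3.1]{rnw18}, which also appears in \cite[Sect.~9.2]{thesis}, lifts each action to a strict morphism of $\sL$-algebras defined on a whole deformation complex. They prove it by expanding all brackets and differentials into sums over partitions and matching the terms. We have not found a shorter proof in the literature.

\medskip

Our first goal is to prove this theorem without any such expansion. For a cocommutative coalgebra $D$, the exponential law gives isomorphisms of $\sL$-algebras
\[
\homa(D\otimes C,A)\cong\homi(D,\homa(C,A))\cong\homa(C,\hom(D,A))\ .
\]
If $D$ is the bar construction of $\homa(C,A)$, the middle term has a tautological Maurer--Cartan element. On the left this element is a morphism of coalgebras $D\otimes C\to\Ba A$, and on the right it is a morphism of algebras $\Oa C\to\hom(D,A)$. The two maps in the theorem are precomposition with the first and postcomposition with the second, so they preserve all the structure.

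\medskip

Our second goal is to simplify the two homotopical results highlighted in the introduction of \cite{rnw18}. One identifies gauge equivalence in $\homa(C,A)$ with homotopy of morphisms. It is obtained there from a comparison of Maurer--Cartan spaces \cite[Thm.~4.1]{rnw18} based on Dupont's contraction and homotopy transfer, which we neither use nor reprove. The other says that the two actions commute up to homotopy if $\alpha$ is Koszul, and is obtained there from rectification and the Dolgushev--Rogers theorem \cite{dr15}. We derive both from one lemma, which we prove by an explicit iteration: two Maurer--Cartan elements that agree modulo an acyclic ideal of $A$ are gauge equivalent.

\medskip

The tools are not new, and our contribution is the way they are applied. The constructions $D\otimes C$ and $\hom(D,A)$ and their adjunctions belong to the Sweedler theory of Anel--Joyal \cite{aj13}, and were developed over (co)operads by Le Grignou \cite{lg16}. Evaluating on a universal Maurer--Cartan element is the method of Chuang--Lazarev \cite{cl09}. Enrichments by convolution algebras are studied in \cite{dhr15}, and recently in a curved setting by Campos--Fuentes \cite{cf26}. Our lemma is a small case of Goldman--Millson theory, and successive approximation is the usual technique there, see \cite{get09,dr15,rog20}. The use of path objects and of the bar-cobar resolution is taken from \cite{rnw18}. No result of \cite{rnw17} or \cite{rnw18} is assumed.

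\medskip

Section~\ref{sect:recollections} fixes the definitions and states the result on gauges. Section~\ref{sect:statements} states the main theorem and the commutation up to homotopy. The proofs are gathered in Section~\ref{sect:proofs}, where the proof of the main theorem can be read independently of the others. In Appendix~\ref{app:converse} we show that commutation up to homotopy fails for every twisting morphism that is not Koszul, which settles a point left open in \cite[Rem.~3.7]{rnw18}.

\subsection*{Notations and conventions}

Our standing assumptions are those of \cite{rnw18}, and our reference for operads is \cite{lv12}. Chain complexes are unbounded and defined over a field $\KK$ of characteristic $0$. Operads and cooperads are $0$ in arity $0$ and $\KK$ in arity $1$, so twisting morphisms vanish in arity $1$. Coalgebras are conilpotent and have no counit. We write $\hom$ for the complex of linear maps, $\partial$ for its differential, and $\Mor$ for the set of strict morphisms of algebras or coalgebras. The symbol $\pm$ always stands for the Koszul sign.

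\section{Convolution algebras and their Maurer--Cartan elements}\label{sect:recollections}

Throughout, $\alpha:\cC\to\cP$ is a twisting morphism, $C,C'$ are $\cC$-coalgebras, and $A,A'$ are $\cP$-algebras. Everything in this section applies in particular to the canonical twisting morphism $\iota:\mathrm{Com}^\vee\to\Omega\mathrm{Com}^\vee=\sL$.

\subsection{Convolution algebras}

Let $\gamma_A:\cP(A)\to A$ and $\Delta_C:C\to\cC(C)$ be the structure maps. With square brackets denoting classes in coinvariants, we write
\[
\Delta_C=\sum_{n\ge1}\frac{1}{n!}[\delta_C^n]\ ,\qquad\text{where}\quad\delta^n_C:C\longrightarrow(\cC(n)\otimes C^{\otimes n})^{\Sy_n}\ .
\]
In this normalization the coalgebra axioms contain no numerical factors. They say that $\delta^1_C=\id$, that each element is killed by almost all the chain maps $\delta^n_C$, and that, up to reordering the tensor factors,
\begin{equation}\label{eq:coassoc}
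(1\otimes1^{\otimes(i-1)}\otimes\delta_C^m\otimes1^{\otimes(k-i)})\delta_C^k=(\Delta_i\otimes1)\delta_C^{k+m-1}\ ,
\end{equation}
where $\Delta_i:\cC(k+m-1)\to\cC(k)\otimes\cC(m)$ is the $i$th partial decomposition. For a cocommutative coalgebra, $\delta^n$ is the iterated coproduct.

\medskip

The \emph{convolution algebra} $\homa(C,A)$ is the $\sL$-algebra \cite[Sect.~7]{wie16} with underlying complex $\hom(C,A)$ and brackets
\begin{equation}\label{eq:bracket}
\ell_n(f_1,\ldots,f_n)=\gamma_A(\alpha\otimes f_1\otimes\cdots\otimes f_n)\delta^n_C\ ,\qquad n\ge2\ .
\end{equation}
This is the formula of \cite{rnw18}, with the sum over $\Sy_n$ absorbed into $\delta^n_C$. It shows that precomposition $e^*$ with a morphism of coalgebras $e$ and postcomposition $g_*$ with a morphism of algebras $g$ are strict morphisms of $\sL$-algebras.

\subsection{\texorpdfstring{$\infty$}{Infinity}-morphisms}

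The \emph{curvature} of a degree $0$ element $x\in\homa(C,A)$ is
\[
Q(x)\coloneqq\partial x+\sum_{n\ge2}\frac1{n!}\ell_n(x,\ldots,x)=\partial x+\gamma_A(\alpha\circ x)\Delta_C\ .
\]
The sum is finite on each element of $C$, and $x$ is a \emph{Maurer--Cartan element} if $Q(x)=0$. The bar-cobar adjunction \cite[Prop.~11.3.1]{lv12} states that there are natural bijections
\begin{equation}\label{eq:adjunction}
\Mor(C,\Ba A)\cong\MC(\homa(C,A))\cong\Mor(\Oa C,A)\ ,
\end{equation}
under which $x$ corresponds to $(1\circ x)\Delta_C$ on the left and to $\gamma_A(1\circ x)$ on the right. The identity of $\Ba A$ corresponds to the projection $\pi_A:\Ba A\to A$.

\medskip

An \emph{$\infty_\alpha$-morphism} $A\rightsquigarrow A'$ is a morphism $\Ba A\to\Ba A'$, and an $\infty_\alpha$-morphism $C'\rightsquigarrow C$ is a morphism $\Oa C'\to\Oa C$. We identify them with the Maurer--Cartan elements of the \emph{deformation complexes} $\homa(\Ba A,A')$ and $\homa(C',\Oa C)$. For an $\sL$-algebra $\g$, the coalgebra $\Bi\g$ is spanned by the graded symmetric words $f_1\cdots f_n$, $n\ge1$, and has the unshuffle coproduct. The $\infty_\iota$-morphisms of $\sL$-algebras are the usual $\infty$-morphisms.

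\subsection{Homotopies and gauges}\label{subsect:homotopies}

The word ``homotopic'' refers to the following model structures. For algebras, the fibrations are the surjections and the weak equivalences are the quasi-isomorphisms \cite[Thm.~4.1.1]{hin97}. For coalgebras, the cofibrations are the injections and the weak equivalences are created by $\Oa$, which is a left Quillen functor \cite[Thm.~3.11]{dch16}. Thus $C$ and $\Oa C$ are cofibrant, while $A$ and $\Ba A$ are fibrant.

\medskip

A \emph{path object} for $A$ is a factorization $A\to A^I\to A\times A$ of the diagonal as a weak equivalence followed by a fibration. An example is $A\otimes\Omega_1$, where $\Omega_1\coloneqq\KK[t,dt]$, with the evaluations $\ev_0,\ev_1$ at $t=0,1$. The right Quillen functor $\Ba$ sends path objects for $A$ to path objects for $\Ba A$. For maps from a cofibrant object to a fibrant one, homotopy is an equivalence relation that can be tested on any chosen path object \cite[Sect.~1.2]{hov99}. By \eqref{eq:adjunction}, the following conditions on $x_0,x_1\in\MC(\homa(C,A))$ are therefore equivalent, for any choice of $A^I$.
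\begin{enumerate}
\item[(a)] The associated morphisms $C\to\Ba A$ are homotopic.
\item[(b)] The associated morphisms $\Oa C\to A$ are homotopic.
\item[(c)] Some Maurer--Cartan element of $\homa(C,A^I)$ has endpoints $x_0$ and $x_1$.
\end{enumerate}

\medskip

Gauges are defined using the coradical filtration $\F_nC\coloneqq\bigcap_{m>n}\ker\delta^m_C$. It is an exhaustive filtration by subcomplexes with $\F_0C=0$, and
\begin{equation}\label{eq:filtration}
\delta^k_C(\F_{n+1}C)\subseteq\cC(k)\otimes(\F_nC)^{\otimes k}\qquad\text{for }k\ge2\ ,
\end{equation}
because the right-hand side of \eqref{eq:coassoc} vanishes on $\F_{n+1}C$ when $k\ge2$ and $m>n$. Call a map $C\to A\otimes\Omega_1$ \emph{bounded} if its polynomial degree in $t$ is bounded on each $\F_nC$. The bounded maps form the completed tensor product
\[
\homa(C,A)\mathbin{\widehat\otimes}\Omega_1\coloneqq\varprojlim_n\big(\homa(\F_nC,A)\otimes\Omega_1\big)\subseteq\homa(C,A\otimes\Omega_1)\ ,
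\]
which is stable under the brackets and under $Q$. A \emph{gauge} from $x_0$ to $x_1$ is a bounded Maurer--Cartan element with these endpoints. \emph{Gauge equivalence} is the equivalence relation generated by gauges. As in \cite{rnw18}, its classes are the path components of the Maurer--Cartan space of $\homa(C,A)$. Postcomposition with a morphism of algebras preserves gauges.

\begin{theorem}[{\cite[Thm.~2.4]{rnw18}}]\label{thm:gauges}
Let $\alpha$ be any twisting morphism. Two Maurer--Cartan elements of $\homa(C,A)$ are gauge equivalent if and only if they satisfy the equivalent conditions \textup{(a)} and \textup{(b)}.
\end{theorem}

We prove this in Section~\ref{subsect:proof gauges}.

\section{The action of \texorpdfstring{$\infty$}{infinity}-morphisms on convolution algebras}\label{sect:statements}

\subsection{The main theorem}

For a word $F=f_1\cdots f_n\in\Bi\homa(C,A)$, set
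\[
F^\Sy\coloneqq\sum_{\sigma\in\Sy_n}\pm\,1\otimes f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}\ .
\]
We regard it as a map $\cC(C)\to\cC(A)$ or $\cP(C)\to\cP(A)$ that vanishes outside of arity $n$. For arbitrary elements $x\in\homa(\Ba A,A')$ and $y\in\homa(C',\Oa C)$, define
\begin{equation}\label{eq:actions}
\homa_r(1,x)(F)\coloneqq xF^\Sy\Delta_C\qquad\text{and}\qquad\homa_\ell(y,1)(F)\coloneqq(-1)^{|y||F|}\gamma_AF^\Sy y\ .
\end{equation}
These are the maps of \cite[Sect.~3.1]{rnw18}, where the Koszul sign in the second one is left implicit.

\begin{theorem}[{\cite[Thm.~3.1]{rnw18}}]\label{thm:main}
Let $\alpha$ be any twisting morphism. Then
\begin{align*}
\homa_r(1,-)&:\homa(\Ba A,A')\longrightarrow\homi(\Bi\homa(C,A),\homa(C,A'))\ ,\\
\homa_\ell(-,1)&:\homa(C',\Oa C)\longrightarrow\homi(\Bi\homa(C,A),\homa(C',A))
\end{align*}
are strict morphisms of $\sL$-algebras.
\end{theorem}

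The proof is in Section~\ref{subsect:proof main}. It also shows that both maps commute with $Q$. Hence $\infty_\alpha$-morphisms $\Psi:A\rightsquigarrow A'$ and $\Phi:C'\rightsquigarrow C$ give $\infty$-morphisms of $\sL$-algebras
\[
\homa_r(1,\Psi):\homa(C,A)\rightsquigarrow\homa(C,A')\qquad\text{and}\qquad\homa_\ell(\Phi,1):\homa(C,A)\rightsquigarrow\homa(C',A)\ .
\]

\subsection{Commutation up to homotopy}

Recall that $\alpha$ is \emph{Koszul} if the twisted composite product $(\cP\circ_\alpha\cC)(n)$ is acyclic for all $n\ge2$, see \cite[Sect.~6.6]{lv12}.

\begin{theorem}[{\cite[Thm.~3.6]{rnw18}}]\label{thm:commute}
Suppose that $\alpha$ is Koszul. For all $\Phi:C'\rightsquigarrow C$ and $\Psi:A\rightsquigarrow A'$, the $\infty$-morphisms
\[
\homa_\ell(\Phi,1)\homa_r(1,\Psi)\ ,\quad\homa_r(1,\Psi)\homa_\ell(\Phi,1)\ :\ \homa(C,A)\rightsquigarrow\homa(C',A')
\]
are gauge equivalent and homotopic.
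\end{theorem}

\begin{corollary}[{\cite[Cor.~3.8]{rnw18}}]\label{cor:bifunctor}
If $\alpha$ is Koszul, these composites make $\homa(-,-)$ a bifunctor when the morphisms of $\cC$-coalgebras, $\cP$-algebras, and $\sL$-algebras are all taken to be homotopy classes of $\infty$-morphisms.
\end{corollary}

Both statements are proved in Section~\ref{subsect:proof commute}.

\section{Proof of Theorems \ref{thm:gauges}, \ref{thm:main} and \ref{thm:commute}}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:gauges}}\label{subsect:proof gauges}

The following lemma will be used again for Theorem~\ref{thm:commute}.

\begin{lemma}\label{lem:acyclic}
Let $p:A\to A'$ be a morphism of $\cP$-algebras with acyclic kernel. If $x_0,x_1\in\MC(\homa(C,A))$ satisfy $px_0=px_1$, then there is a gauge from $x_0$ to $x_1$.
\end{lemma}

\begin{proof}
Let $J\subseteq A\otimes\Omega_1$ be the common kernel of the algebra morphisms $p\otimes1$, $\ev_0$ and $\ev_1$. It is the tensor product of $\ker p$ with the complex of forms vanishing at both endpoints. A contraction of $\ker p$ thus gives a map $h:J\to J$ with $dh+hd=1$ that does not raise the polynomial degree. Set
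\[
y_0\coloneqq(1-t)x_0+tx_1\ ,\qquad r_n\coloneqq Q(y_n)\ ,\qquad y_{n+1}\coloneqq y_n-hr_n\ .
\]
This is well defined. Indeed, if $y_n-y_0$ takes values in $J$, then the three morphisms send $y_n$ to the Maurer--Cartan elements $px_0\otimes1$, $x_0$ and $x_1$. So $r_n$ takes values in $J$, and then so does $y_{n+1}-y_0$. All the $y_n$ are bounded.

\medskip

We claim that $r_n$ vanishes on $\F_nC$. This is trivial for $n=0$. If it holds for $n$, then by \eqref{eq:filtration} every bracket with $r_n$ or $hr_n$ among its arguments vanishes on $\F_{n+1}C$. The $\sL$-relations evaluated on copies of $y_n$ give the Bianchi identity \cite[Sect.~4]{get09}
\[
\partial r_n+\sum_{k\ge1}\frac1{k!}\ell_{k+1}(y_n,\ldots,y_n,r_n)=0\ .
\]
On $\F_{n+1}C$ we therefore have $\partial r_n=0$ and
\[
r_{n+1}=r_n-\partial(hr_n)=h\,\partial r_n=0\ ,
\]
which proves the claim. It follows that $y_m=y_n$ on $\F_nC$ for all $m\ge n$. The map that equals $y_n$ on each $\F_nC$ is bounded, has zero curvature, and has endpoints $x_0$ and $x_1$.
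\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauges}]
The endpoints of a gauge satisfy (c), so gauge equivalent elements are homotopic. Conversely, let $H\in\MC(\homa(C,A\otimes\Omega_1))$ have endpoints $x_0$ and $x_1$. Then $H$ and the constant path $x_0\otimes1$ have the same image under $\ev_0$, whose kernel is acyclic. By Lemma~\ref{lem:acyclic}, applied to the algebra $A\otimes\Omega_1$, there is a gauge from $x_0\otimes1$ to $H$. The algebra morphism $\ev_1:A\otimes\Omega_1\to A$ sends it to a gauge from $x_0$ to $x_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsect:proof main}

Let $D$ be a cocommutative coalgebra. Then $D\otimes C$ is a $\cC$-coalgebra and $\hom(D,A)$ is a $\cP$-algebra, with structure maps
\[
\delta^n_{D\otimes C}\coloneqq\delta^n_D\otimes\delta^n_C\qquad\text{and}\qquad\gamma(\mu\otimes a_1\otimes\cdots\otimes a_n)\coloneqq\gamma_A(\mu\otimes a_1\otimes\cdots\otimes a_n)\delta^n_D\ ,
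\]
where the first one is followed by the reordering of the factors into $\cC(n)\otimes(D\otimes C)^{\otimes n}$. They inherit the axioms from $C$ and $A$, since the maps $\delta^n_D$ are symmetric and coassociative.

\begin{lemma}[Exponential law]\label{lem:exp}
The canonical isomorphisms of chain complexes
\[
\homa(D\otimes C,A)\cong\homi(D,\homa(C,A))\cong\homa(C,\hom(D,A))
\]
are strict isomorphisms of $\sL$-algebras, and they commute with $Q$.
\end{lemma}

\begin{proof}
Let $M$ be any of the three complexes, and let $\ev:M\otimes D\otimes C\to A$ be its evaluation map. The isomorphisms identify the three evaluation maps. By \eqref{eq:bracket}, in all three cases $\ell_n$ is adjoint to the composite
\begin{align*}
M^{\otimes n}\otimes D\otimes C&\xrightarrow{1\otimes\delta^n_D\otimes\delta^n_C}M^{\otimes n}\otimes D^{\otimes n}\otimes\cC(n)\otimes C^{\otimes n}\cong\cC(n)\otimes(M\otimes D\otimes C)^{\otimes n}\\
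&\xrightarrow{\alpha\otimes\ev^{\otimes n}}\cP(n)\otimes A^{\otimes n}\xrightarrow{\gamma_A}A\ .
\end{align*}
The only difference is that $\delta^n_D$ is applied together with $\delta^n_C$ in the first case, before it in the second, and after it in the third. These maps have degree $0$ and act on different factors, so the order is irrelevant. The three curvatures are then given by the same finite sum on each element of $D\otimes C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D\coloneqq\Bi\homa(C,A)$. The projection $\pi:D\to\homa(C,A)$ is a Maurer--Cartan element of $\homi(D,\homa(C,A))$. By Lemma~\ref{lem:exp} and \eqref{eq:adjunction}, it determines a morphism of $\cC$-coalgebras and a morphism of $\cP$-algebras
\[
e:D\otimes C\longrightarrow\Ba A\qquad\text{and}\qquad e':\Oa C\longrightarrow\hom(D,A)\ .
\]
For a word $F=f_1\cdots f_n$, the element $\pi^{\otimes k}\delta^k_D(F)$ is the sum of all the ways to unshuffle $F$ into $k$ single letters. It equals $\sum_\sigma\pm f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$ if $k=n$, and $0$ otherwise. The formulas following \eqref{eq:adjunction} thus read
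\[
e(F\otimes c)=\frac1{n!}F^\Sy[\delta^n_C(c)]=F^\Sy\Delta_C(c)\qquad\text{and}\qquad e'(z)(F)=(-1)^{|z||F|}\gamma_AF^\Sy(z)\ .
\]
Comparing with \eqref{eq:actions}, we see that $\homa_r(1,-)$ and $\homa_\ell(-,1)$ are the composites
\begin{align*}
\homa(\Ba A,A')&\xrightarrow{\ e^*\ }\homa(D\otimes C,A')\cong\homi(D,\homa(C,A'))\ ,\\
\homa(C',\Oa C)&\xrightarrow{\ e'_*\ }\homa(C',\hom(D,A))\cong\homi(D,\homa(C',A))\ .
\end{align*}
(In the second line one takes $z=y(c')$, and exchanging $c'$ with $F$ leaves the sign $(-1)^{|y||F|}$.) All four maps are strict morphisms of $\sL$-algebras and commute with $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:commute}}\label{subsect:proof commute}

We keep the notation $D=\Bi\homa(C,A)$. Let $R\coloneqq\Oa\Ba A$, and let $u\in\MC(\homa(\Ba A,R))$ be the inclusion of the generators. By \eqref{eq:adjunction}, every $\infty_\alpha$-morphism out of $A$ is $u$ followed by a strict morphism. In particular,
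\[
\pi_A=\epsilon u\qquad\text{and}\qquad\Psi=\psi u
\]
for morphisms of $\cP$-algebras $\epsilon:R\to A$ and $\psi:R\to A'$.

\medskip

If $\alpha$ is Koszul, then $\ker\epsilon$ is acyclic \cite[Thm.~11.3.3]{lv12}. We recall the reason. Filter $R=(\cP\circ\cC)(A)$ by the number of factors $A$. The first stage is $A$, and the later quotients $(\cP\circ_\alpha\cC)(n)\otimes_{\Sy_n}A^{\otimes n}$ are acyclic. So the inclusion $A\to R$ is a quasi-isomorphism, and $\epsilon$ is a retraction of it.

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
For a $\cP$-algebra $X$ and an $\infty_\alpha$-morphism $x:A\rightsquigarrow X$, consider
\[
\lambda(x)\coloneqq\homa_\ell(\Phi,1)\homa_r(1,x)\qquad\text{and}\qquad\rho(x)\coloneqq\homa_r(1,x)\homa_\ell(\Phi,1)
\]
as Maurer--Cartan elements of $\homi(D,\homa(C',X))$. For a strict morphism of algebras $g$, the formulas \eqref{eq:actions} give
\[
g_*\homa_r(1,x)=\homa_r(1,gx)\ ,\qquad g_*\homa_\ell(\Phi,1)=\homa_\ell(\Phi,1)g_*\ ,\qquad\homa_r(1,\pi_A)=\id\ ,
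\]
the middle identity because $g$ commutes with the structure maps $\gamma$. Hence $g_*\lambda(x)=\lambda(gx)$ and $g_*\rho(x)=\rho(gx)$, and so
\[
\epsilon_*\lambda(u)=\lambda(\pi_A)=\homa_\ell(\Phi,1)=\rho(\pi_A)=\epsilon_*\rho(u)\ .
\]
The morphism of $\sL$-algebras $\epsilon_*:\homa(C',R)\to\homa(C',A)$ has acyclic kernel $\hom(C',\ker\epsilon)$. Lemma~\ref{lem:acyclic}, applied to the twisting morphism $\iota$, the coalgebra $D$ and $p=\epsilon_*$, gives a gauge from $\lambda(u)$ to $\rho(u)$. Its image under $\psi_*$ is a gauge from $\lambda(\Psi)$ to $\rho(\Psi)$, and in particular a homotopy.
\end{proof}

\begin{remark}
The proof only uses that $\epsilon:\Oa\Ba A\to A$ is a quasi-isomorphism for the given algebra $A$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bifunctor}]
By Theorem~\ref{thm:commute}, it remains to show that each action is functorial and preserves homotopy. Lemma~\ref{lem:exp} and \eqref{eq:adjunction} give bijections
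\[
\Mor(E\otimes C,\Ba A)\cong\Mor(E,\Bi\homa(C,A))\cong\Mor(\Oa C,\hom(E,A))\ ,
\]
natural in the cocommutative coalgebra $E$. For $E=D$ they match $e$, $\id_D$ and $e'$. We saw in Section~\ref{subsect:proof main} that $\homa_r(1,\Psi)$ corresponds to $\Psi e$ and that $\homa_\ell(\Phi,1)$ corresponds to $e'\Phi$. By the Yoneda lemma, they represent composition with $\Psi$ on the left-hand side and with $\Phi$ on the right-hand side. This proves functoriality.

\medskip

If $\Psi_0$ and $\Psi_1$ are homotopic, then so are $\Psi_0e$ and $\Psi_1e$. By (c), they are the endpoints of a Maurer--Cartan element of
\[
\homa(D\otimes C,A'\otimes\Omega_1)\cong\homi(D,\homa(C,A'\otimes\Omega_1))\ .
\]
Since $\homa(C,A'\otimes\Omega_1)$ is a path object for $\homa(C,A')$, this is a homotopy between $\homa_r(1,\Psi_0)$ and $\homa_r(1,\Psi_1)$. For homotopic $\Phi_0$ and $\Phi_1$, apply the same argument to $e'\Phi_0$ and $e'\Phi_1$, using the path object $\hom(D,A\otimes\Omega_1)$ for $\hom(D,A)$ and the isomorphism
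\[
\homa(C',\hom(D,A\otimes\Omega_1))\cong\homi(D,\homa(C',A\otimes\Omega_1))\ .\qedhere
\]
\end{proof}

\appendix

\section{Counterexamples for all non-Koszul morphisms}\label{app:converse}

The appendix of \cite{rnw18} shows that the conclusion of Theorem~\ref{thm:commute} fails for the zero twisting morphism $\mathrm{As}^\vee\to\mathrm{As}$. In fact, no weaker hypothesis on $\alpha$ alone is sufficient.

\begin{proposition}
If $\alpha$ is not Koszul, then there are $\infty_\alpha$-morphisms $\Phi$ and $\Psi$ for which the two composites of Theorem~\ref{thm:commute} are not homotopic.
\end{proposition}

\begin{proof}
Choose $n\ge2$ such that $(\cP\circ_\alpha\cC)(n)$ is not acyclic. Let $A\coloneqq\KK^n$ in degree $0$ with the trivial algebra structure, and let $C\coloneqq\Ba A$. The complex $R=\Oa C=(\cP\circ_\alpha\cC)(A)$ splits according to the \emph{weight}, that is, the number of factors $A$. Since $A^{\otimes n}$ contains the regular representation of $\Sy_n$, there is a homogeneous cycle $z\in R$ of weight $n$ that is not a boundary. Let $C'\coloneqq\KK z$ with the trivial coalgebra structure. The inclusion $\Phi:C'\to\Oa C$ is a Maurer--Cartan element, and we take $\Psi\coloneqq u:A\rightsquigarrow R$.

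\medskip

The brackets of $\homa(C,A)$ and of $\h\coloneqq\homa(C',R)$ vanish, because $A$ and $C'$ are trivial. So a homotopy between $\lambda(u)$ and $\rho(u)$ would be a chain map $D\to\h\otimes\Omega_1$, and the chain maps $\lambda(u),\rho(u):D\to\h$ would agree in homology. The words $\xi_m\coloneqq\pi_A^m/m!$ are cycles of $D$, and we evaluate both maps on $\xi_n$.

\medskip

By \eqref{eq:actions} and the triviality of $A$ and $C'$, both factors of $\rho(u)$ are strict. Thus $\rho(u)(\xi_n)=0$. For $\lambda(u)$, note that $u_m\coloneqq\homa_r(1,u)(\xi_m)$ is equal to $u$ on the weight $m$ part of $C$ and to $0$ in the other weights. We have $\delta^k_D\xi_n=\sum\xi_{n_1}\otimes\cdots\otimes\xi_{n_k}$, summed over the positive integers with $n_1+\cdots+n_k=n$. Writing $z_k$ for the component of $z$ in $\cP(k)\otimes_{\Sy_k}C^{\otimes k}$, we get
\[
\lambda(u)(\xi_n)(z)=\sum_{k\ge1}\gamma_R\Big(\sum_{n_1+\cdots+n_k=n}1\otimes u_{n_1}\otimes\cdots\otimes u_{n_k}\Big)(z_k)=z\ ,
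\]
since $z$ has weight $n$ and $\gamma_R(1\circ u)=\id_R$. As $z$ is not a boundary, neither is $\lambda(u)(\xi_n)$.
\end{proof}

\end{document}
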